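\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}{\overline{\rho}}
\newcommand{\be}{\overline{\eta}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\tr}{tr}

\begin{document}

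\title[Pathwise approximation of the SSEP by SPDE]{Optimal pathwise approximation of the symmetric simple exclusion process by conservative stochastic PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple the symmetric simple exclusion process on the discrete torus of side $N$ to a nonlinear, conservative stochastic PDE. In every dimension $d\geq 2$, and uniformly in time, the two densities differ by at most $N^{-d-1+\ve}$ in a negative Sobolev norm. Up to the factor $N^\ve$, this is the effect of a single jump of a single particle, and no continuous process does better. Away from half filling, no Gaussian process comes closer than $N^{-d}$. In dimension one our error is $N^{-3/2+\ve}$. The SPDE is a lattice-corrected version of the equation of Dirr, Fehrman, and Gess. We also prove that their equation, once its deterministic bias is removed, attains the optimal rate for $d=2$ and improves on every Gaussian model for $d\leq 3$.
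\end{abstract}

\maketitle

\section{Introduction}

This work determines how closely a conservative stochastic PDE can follow a trajectory of the symmetric simple exclusion process (SSEP). Let $\TT^d=\R^d/\Z^d$ and $\TT^d_N=N^{-1}\Z^d/\Z^d$. Let $\eta_t$ be the SSEP on $\TT^d_N$, in which the occupation variables at the two ends of each bond are exchanged at rate $N^2$. We start it from the product measure with a smooth profile $\rho_0\colon\TT^d\to(0,1)$. The empirical measure
\[\pi_t=N^{-d}\sum_{x\in\TT^d_N}\eta_t(x)\delta_x\]
converges to the solution $\br$ of the heat equation with initial data $\rho_0$ (see Kipnis and Landim \cite{KL}). Its fluctuations have size $N^{-d/2}$, and after rescaling they converge to the Gaussian solution of
\begin{equation}\label{intro_ou}
\partial_t v=\Delta v-\nabla\cdot\big(\sqrt{2\br(1-\br)}\,\xi\big),
\end{equation}
where $\xi$ is an $\R^d$-valued space-time white noise (see Ravishankar \cite{Rav}).

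Fluctuating hydrodynamics predicts that a better description is obtained by evaluating the noise coefficient at the fluctuating density itself. With $\Pi_K$ the projection onto the Fourier modes $|k|\leq K$, Dirr, Fehrman, and Gess \cite{DFG} studied the equation
\begin{equation}\label{intro_dfg}
\partial_t\rho=\Delta\rho-N^{-d/2}\,\nabla\cdot\big(\sqrt{2\rho(1-\rho)}\circ\Pi_K\xi\big).
\end{equation}
They proved that it is well-posed, and that it has the central limit theorem and the large deviations of the SSEP. Their simulations suggest that the nonlinearity also captures typical fluctuations beyond the Gaussian order, which neither limit theorem can detect. It is therefore natural to ask how accurate a nonlinear SPDE is, and whether it approximates individual trajectories or only their statistics.

There are two scales below that of the central limit theorem. Adding one particle changes $\pi_t$, tested against a smooth function, by $N^{-d}$. Moving one particle across one bond changes it by $N^{-d-1}$, and about $N^{d+2}$ such jumps occur per unit time. We will show that Gaussian models stop at the first scale, and that for $d\geq2$ a nonlinear SPDE reaches the second.

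At this precision the equation has to know about the lattice. For a function $f$ on $\TT^d$ we write
\[f^{\pm j}=f\big(\cdot\pm\tfrac{e_j}{2N}\big),\qquad \partial_j^Nf=N(f^{+j}-f^{-j}),\qquad \Delta_N=\sum_{j=1}^d(\partial_j^N)^2,\]
and we let $m_j(\rho)=\rho^{+j}(1-\rho^{-j})+\rho^{-j}(1-\rho^{+j})$ be the lattice version of $2\rho(1-\rho)$. We consider the It\^o equation
\begin{equation}\label{intro_spde}
\partial_t\rho=\Delta_N\rho-N^{-d/2}\,\Pi_K\sum_{j=1}^d\partial_j^N\Big(\sqrt{m_j(\rho)+\kappa_j}\;\xi_j\Big)\quad\textrm{in}\;\;\TT^d\times(0,T).
\end{equation}
The term $\kappa_j$ accounts for correlations between neighboring sites. It is zero if $d\leq 2$. If $d=3$ it is $N^{-2}\sum_i g_{ij}(\partial_i\rho)^2$, for explicit bounded lattice constants $g_{ij}$. If $d\geq4$ it is an explicit deterministic function of order $N^{-2}$. The initial data of both \eqref{intro_dfg} and \eqref{intro_spde} is $\rho_0+\Pi_K(\pi_0-\E\pi_0)$. Definition~\ref{def_spde} gives the details, including truncations that act with probability smaller than any power of $N^{-1}$.

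The first main result is a strong approximation of the SSEP by \eqref{intro_spde}.

\begin{thm*}[cf.\ Theorem~\ref{thm_main}] Let $d\geq1$, $T>0$, and $\ve>0$. For every sufficiently small $\theta>0$ there exists $s>0$ such that, for $K=\lfloor N^\theta\rfloor$, the SSEP and the solution $\rho$ of \eqref{intro_spde} can be constructed on one probability space so that, for every $p\in[1,\infty)$,
\[\Big\|\sup_{t\in[0,T]}\norm{\pi_t-\rho_t}_{H^{-s}(\TT^d)}\Big\|_{L^p(\Omega)}\leq C_p\begin{cases}N^{-d-1+\ve}&\textrm{if } d\geq2,\\ N^{-3/2+\ve}&\textrm{if } d=1.\end{cases}\]
\end{thm*}

The second main result concerns \eqref{intro_dfg} with no modification. Its Stratonovich correction produces a deterministic bias $\beta=O(N^{-d}K^d)$, defined in \eqref{def_beta}, which has to be subtracted.

\begin{thm*}[cf.\ Theorem~\ref{thm_dfg}] For $\ve$, $\theta$, $s$, and $K$ as above, the SSEP and the stochastic kinetic solution $\rho$ of \eqref{intro_dfg} can be coupled so that, with probability tending to one,
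\[\sup_{t\in[0,T]}\norm{(\pi_t-\E\pi_t)-(\rho_t-\br_t-\beta_t)}_{H^{-s}(\TT^d)}\leq N^{-\frac d2-(d\wedge2)+\ve}.\]
\end{thm*}

The third main result shows that the exponent $d+1$ is optimal, and that the nonlinearity is needed to obtain either of the two estimates for $d\leq3$, and the first for every $d$.

\begin{thm*}[cf.\ Theorem~\ref{thm_lower}] Let $s>\frac d2$. With probability tending to one, every path in $C([0,T];H^{-s})$ is at uniform distance at least $cN^{-d-1}$ from $\pi$. If $\rho_0\not\equiv\frac12$, then every process $\mathsf G$ that is Gaussian, or Gaussian conditionally on $\eta_0$, satisfies under every coupling
\[\Big\|\sup_{t\in[0,T]}\norm{\pi_t-\mathsf G_t}_{H^{-s}(\TT^d)}\Big\|_{L^2(\Omega)}\geq cN^{-d}.\]
\end{thm*}

In dimension one these results leave a gap between $N^{-3/2}$ and the lower bound $N^{-2}$, which we do not close.

The essential difficulty is that the quadratic variation of the particle noise is not a function of the coarse-grained density. At a given time it differs from the best such function by a relative error of order $N^{-d/2}$. A coupling that matches the two noises instant by instant pays for this error in full, and is no better than a Gaussian model. The error becomes small only after integration in time, which we quantify in Proposition~\ref{prop_corr}. Theorem~\ref{thm_kmt} then couples a martingale to a Brownian motion using only the integrated error. Its proof replaces the future of the martingale by a Gaussian process whose covariance gradually compensates the error accumulated in the past. Finally, Theorem~\ref{thm_inv} passes from the noise to the solution. This last step uses that the nonlinearity is of size $N^{-d/2}$, so that a rough estimate of iterated integrals is sufficient.

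\subsection{Comments on applications and numerics}

The first theorem implies a weak error bound for every Lipschitz functional of the trajectory, including running maxima. On the scale of the fluctuation field $N^{d/2}(\pi-\E\pi)$, this error is $N^{-d/2-1+\ve}$ for $d\geq2$ and $N^{-1+\ve}$ for $d=1$. Only about $N^{\theta d}$ Fourier modes are random in \eqref{intro_spde}, and $\theta$ is arbitrarily small. The price for a small $\theta$ is a large Sobolev index $s$, so the estimate concerns smooth observables.

The second theorem confirms the qualitative conclusion that was drawn from the simulations in \cite{DFG}, here for the dynamics without an external field. It also shows that the bias $\beta$ has to be removed before the gain can be seen. The coupling is obtained from a transport equation on path space. It need not be adapted, and we do not propose it as an algorithm.

\subsection{Comments on the literature}

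The closest results for the SSEP are due to Gess and Konarovskyi. In \cite{GK1} they prove the rate $N^{-(d/2\wedge1)}$ in the central limit theorem, for smooth functionals. In \cite{GK2} they obtain higher-order weak estimates on path space for modified Gaussian dynamics, whose drift and noise contain lattice information, and they isolate the contribution of the microscopic correlations. The lattice corrections in \eqref{intro_spde} follow the same principle. Our estimates are pathwise, and they go below the barrier that Theorem~\ref{thm_lower} places on all Gaussian models. Dirr, Wu, and Zimmer \cite{DWZ} study the recovery of the mobility from microscopic fluctuations. For Gaussian limits of more general exclusion processes, see Jara and Menezes \cite{JM} and Landim and Sethuraman \cite{LS}.

For independent Brownian particles, high-order weak approximations by Dean--Kawasaki equations were obtained by Cornalba and Fischer \cite{CF} and by Djurdjevac, Kremp, and Perkowski \cite{DKP}. Mean-field interactions were treated by Cornalba, Fischer, Ingmanns, and Raithel \cite{CFIR}. The solution theory for equations like \eqref{intro_dfg} is due to Fehrman and Gess \cite{FG}, and small-noise expansions of their solutions are studied by Gess, Wu, and Zhang \cite{GWZ}. We are not aware of an earlier strong approximation of a locally interacting lattice gas by a nonlinear SPDE beyond the Gaussian order.

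The finite-dimensional model for our result is the diffusion approximation of density dependent Markov chains by Kurtz \cite{Kurtz}, which rests on the theorem of Koml\'os, Major, and Tusn\'ady \cite{KMT}. For vector-valued and dependent versions of that theorem, see Zaitsev \cite{Zai} and Berkes, Liu, and Wu \cite{BLW}, and for its use in approximating SDE, see Davie \cite{Davie}. The proof of Theorem~\ref{thm_kmt} builds on two known ideas. The first is Lindeberg's replacement method, with the missing variance of a martingale supplied by a Gaussian, as in Bolthausen \cite{Bol}. The second is to bound a Wasserstein distance along an interpolation whose velocity is a conditional expectation, as in Otto and Villani \cite{OV}, Ledoux, Nourdin, and Peccati \cite{LNP}, and Bonis \cite{Bonis}. The use of two stirring particles to estimate correlations is classical \cite{Lig,Rav}.

\subsection{Organization of the paper}

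Section~\ref{sec_models} contains the estimates for the particle system and the definition of the SPDE. Section~\ref{sec_kmt} proves the strong approximation of martingales, and can be read independently. The two approximation theorems are proved in Section~\ref{sec_approx}, and the lower bounds in Section~\ref{sec_lower}.

\section{The particle system and the SPDE}\label{sec_models}

This section has three parts. The first fixes the notation, the second estimates linear and quadratic functionals of the SSEP, and the third defines the solution of \eqref{intro_spde}.

\subsection{The setting}

\begin{assumption}\label{assume} Let $d\geq1$, $T>0$, $\delta\in(0,\frac12)$, and $\rho_0\in C^\infty(\TT^d;[\delta,1-\delta])$. Let $\eta$ be the SSEP on $\TT^d_N$ for which the $\eta_0(x)$ are independent with mean $\rho_0(x)$. Let $\theta\in(0,\theta_0]$ for a sufficiently small $\theta_0$ depending only on $d$, let $K=\lfloor N^\theta\rfloor$, and let $N$ be sufficiently large. We set
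\[\gamma=N^{-d/2}\qquad\textrm{and}\qquad a_N=\max\big(N^{-d/2-1},N^{-d}\big).\]
\end{assumption}

Multiplicative constants may depend on $d$, $T$, $\rho_0$, $\theta$, and their subscripts. In an expression $K^C$, the exponent depends only on $d$. Finitely many such powers occur, and $\theta_0$ is chosen so that each is at most $N^{1/4}$.

For a random variable $X$ and a number $y>0$, we write $X\prec y$ if $\norm{X}_{L^p(\Omega)}\leq C_pK^Cy$ for every $p\in[1,\infty)$, uniformly in $N$ and in any parameters such as time. A random variable is \emph{negligible} if each of its $L^p$-norms is $O(N^{-m})$ for every $m$. An event is negligible if its indicator is. If $X\prec y$, then $\{|X|>K^{C+1}y\}$ is negligible. The relation $\prec$ is preserved by products, and by maxima over polynomially many variables.

We write $(\cdot,\cdot)$ for the pairing of distributions and functions, and $\langle M\rangle$ for the predictable bracket of a martingale. We will often use the Burkholder--Rosenthal inequality: for $p\geq2$ and $M_0=0$,
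\begin{equation}\label{rosenthal}
\E\sup_{t\leq T}|M_t|^p\leq C_p\,\E\Big[(\tr\langle M\rangle_T)^{p/2}+\sum_{t\leq T}|M_t-M_{t-}|^p\Big].
\end{equation}

Let $\br^N_t=e^{t\Delta_N}\rho_0$, viewed as a function on $\TT^d$. It takes values in $[\delta,1-\delta]$, its derivatives are bounded uniformly in $N$, and $\norm{\br^N_t-\br_t}_{C^m}\leq C_mN^{-2}$. We have $\E\eta_t(x)=\br^N_t(x)$, and we set $\be_t(x)=\eta_t(x)-\br^N_t(x)$. A bond in direction $j$ is identified with its midpoint $b$, and its endpoints are $b^\pm=b\pm\frac{e_j}{2N}$. For a family $\Psi=(\Psi_j)_{j\leq d}$ of functions we write $\Psi(b)=\Psi_j(b)$.

\subsection{The correlation estimates}

Let $(X_u,Y_u)$ be two distinct particles that move on a translate of $\TT^d_N$ by stirring: each bond exchanges its contents at rate $N^2$. Let $\mathcal L_2$ and $P_u$ be the generator and the semigroup of this pair. They are symmetric for the counting measure and commute with translations. We write $x\sim y$ for neighboring sites.

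\begin{lem}\label{lem_nash} For every initial pair and $u\geq0$,
\[\P[X_u\sim Y_u]\leq\mathsf p(u):=C\big((1+N^2u)^{-d/2}+N^{-d}\big).\]
Consequently, $G_N:=\int_0^T\mathsf p$ is at most $CN^{-1}$ if $d=1$, $CN^{-2}\log N$ if $d=2$, and $CN^{-2}$ if $d\geq3$.
\end{lem}

\begin{proof} The difference $N(X-Y)$ is a symmetric Markov chain on $(\Z/N\Z)^d\setminus\{0\}$. It jumps to each nonzero neighbor at rate $2N^2$, and from $z$ to $-z$ at rate $N^2$ if $|z|=1$. Let $\mathcal E$ be its Dirichlet form, and extend a function $f$ to the origin by $f(0)=f(e_1)$. Any two neighbors of the origin are joined by a path of bounded length for this chain. The nearest-neighbor Dirichlet form of the extension, with unit rates, is therefore at most $CN^{-2}\mathcal E(f)$. Comparing the extension with its averages over boxes of side $\ell\in[1,N]$ gives
\[\norm{f}_{\ell^2}^2\leq C\ell^2N^{-2}\mathcal E(f)+C\ell^{-d}\norm{f}_{\ell^1}^2.\]
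Let $y(u)$ be the squared $\ell^2$-norm of a row of the transition kernel. Choosing $\ell$ of order $y^{-1/d}$ gives $y'\leq-cN^2y^{1+2/d}$ as long as $y\geq C'N^{-d}$, which is Nash's argument. Hence $y\leq\mathsf p$, and the claim follows from the semigroup property and the Cauchy--Schwarz inequality.
\end{proof}

For $x\in\TT^d$, start the pair from $x\pm\frac{e_j}{2N}$. Let $\mathcal A^i_u$ be the event that $X_u$ and $Y_u$ are neighbors in direction $i$, and on this event let $b_u$ be their midpoint. We define
\begin{equation}\label{def_kappa}
\kappa^*_j(x,t)=2\sum_{i=1}^d\int_0^t\E\Big[\one_{\mathcal A^i_u}\big(\partial_i^N\br^N_{t-u}(b_u)\big)^2\Big]\dd u\qquad\textrm{and}\qquad g_{ij}=2N^2\int_0^1\P[\mathcal A^i_u]\dd u.
\end{equation}
By translation invariance and Lemma~\ref{lem_nash},
\begin{equation}\label{kappa_bounds}
\kappa_j^*\geq0,\qquad\norm{\kappa_j^*(\cdot,t)}_{C^m}\leq C_mG_N,\qquad|\partial_t\kappa_j^*|\leq C.
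\end{equation}

\begin{prop}\label{prop_corr} Under Assumption~\ref{assume}, the following hold for every $0\leq t'\leq t\leq T$ and $p\in[2,\infty)$.
\begin{enumerate}
\item \emph{Linear functionals}: for every $f\colon\TT^d_N\to\R$,
\[\Big\|\sum_xf(x)\be_t(x)\Big\|_{L^p}\leq C_p\norm{f}_{\ell^2}.\]
\item \emph{The covariance}: $\E[\be_t(b^-)\be_t(b^+)]=-\frac12\kappa^*(b,t)$ for every bond $b$.
\item \emph{Quadratic functionals}: for $\Psi\in C^1(\TT^d)^d$ and
\[q_t(\Psi)=N^{-d}\sum_b\Psi(b)\big(\be_t(b^-)\be_t(b^+)+\tfrac12\kappa^*(b,t)\big),\]
we have
\[\norm{q_t(\Psi)}_{L^p}\leq C_p\gamma\norm{\Psi}_{C^1}\qquad\textrm{and}\qquad\Big\|\int_{t'}^tq_u(\Psi)\dd u\Big\|_{L^p}\leq C_p\gamma\sqrt{G_N(t-t')}\norm{\Psi}_{C^1}.\]
\end{enumerate}
\end{prop}

\begin{proof} \textbf{Linear functionals}. Self-duality and Liggett's comparison inequality \cite[Chapter~VIII, Theorem~1.1 and Proposition~1.7]{Lig} show, for a product initial law, that
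\[\E\prod_{x\in A}\eta_t(x)\leq\prod_{x\in A}\E\eta_t(x)\quad\textrm{for every }A\subseteq\TT^d_N,\]
and the same holds for $1-\eta$. If $f\geq0$, we expand $\prod_x(1+(e^{f(x)}-1)\eta_t(x))$ and apply Hoeffding's lemma to obtain $\E\exp(\sum f\be_t)\leq\exp(\norm{f}_{\ell^2}^2/8)$. Using the holes gives the same bound for $f\leq0$. Splitting $f$ into its positive and negative parts proves (1).

\textbf{The covariance}. For a symmetric function $g$ of pairs of distinct sites, let $Q_t(g)=\sum_{x\neq y}g(x,y)\be_t(x)\be_t(y)$. We apply the generator and $\partial_t$ to $\be(x)\be(y)$, bond by bond. A bond $\{x,z\}$ with $z\neq y$ contributes $N^2(\be(z)-\be(x))\be(y)$. If $x\sim y$, the bond $\{x,y\}$ contributes
\[-N^2\big(\br^N(x)-\br^N(y)\big)^2-2N^2\big(\br^N(x)-\br^N(y)\big)\big(\be(x)-\be(y)\big).\]
Therefore, with the first sum running over ordered pairs,
\begin{equation}\label{dynkin}
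\dd Q_t(g)=\Big(Q_t(\mathcal L_2g)-N^2\sum_{x\sim y}g(x,y)\big(\br^N_t(x)-\br^N_t(y)\big)^2-\sum_x\ell_t[g](x)\be_t(x)\Big)\dd t+\dd\mathcal M_t,
\end{equation}
where $\ell_t[g](x)=4N^2\sum_{y\sim x}g(x,y)(\br^N_t(x)-\br^N_t(y))$ and $\mathcal M$ is a martingale. When the bond $\{x,y\}$ rings, $\mathcal M$ jumps by
\begin{equation}\label{jump}
2(\eta(y)-\eta(x))\Big(\sum_{z\neq x,y}\big(g(x,z)-g(y,z)\big)\be(z)+g(x,y)\big(\br^N(x)-\br^N(y)\big)\Big).
\end{equation}
Taking expectations in \eqref{dynkin} and applying Duhamel's formula proves (2).

\textbf{Quadratic functionals}. Assume that $\norm{\Psi}_{C^1}=1$. Let $f(b^\mp,b^\pm)=\frac12N^{-d}\Psi(b)$, and let $f$ vanish on all other pairs, so that $q_u=Q_u(f)-\E Q_u(f)$. Let $\mathfrak m$ be either the Dirac mass at $t$ or the Lebesgue measure on $[t',t]$, and let $\mu^2$ be $N^{-d}$ or $N^{-d}G_N(t-t')$, respectively. We need to prove that $\norm{\int q\dd\mathfrak m}_{L^p}\leq C_p\mu$. For $u\in[0,t]$ let
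\[g_u=\int_{[u,t]}P_{u'-u}f\,\mathfrak m(\mathrm du')\qquad\textrm{and}\qquad\mathsf g_u=\int_{[u,t]}\mathsf p(u'-u)\,\mathfrak m(\mathrm du').\]
Then $\mathsf g_u\leq C$ and $\int_0^t\mathsf g_u\dd u\leq G_N\mathfrak m([0,t])$. In the Lebesgue case we also have $\mathsf g_u\leq G_N$. Lemma~\ref{lem_nash} and translation invariance give
\begin{equation}\label{g_bounds}
|g_u(x,y)|+N\big|g_u(x+\tfrac{e_j}N,y+\tfrac{e_j}N)-g_u(x,y)\big|\leq CN^{-d}\mathsf g_u.
\end{equation}
Let $\mathcal E_2$ be the Dirichlet form of $\mathcal L_2$. By the energy identity for the backward equation, the quantity $\norm{g_u}_{\ell^2}^2+2\int_u^t\mathcal E_2(g_{u'})\dd u'$ equals $\norm{f}^2_{\ell^2}$ in the Dirac case, and $2\int_{u\vee t'}^t\sum g_{u'}f\dd u'$ in the Lebesgue case. In both cases,
\begin{equation}\label{g_energy}
\sup_{u\leq t}\norm{g_u}_{\ell^2}^2+\int_0^t\mathcal E_2(g_u)\dd u\leq C\mu^2.
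\end{equation}
Applying \eqref{dynkin} to the time-dependent kernel $g_u$ and subtracting the mean yields
\[\int q\dd\mathfrak m=Q_0(g_0)-\int_0^t\sum_x\ell_u[g_u](x)\be_u(x)\dd u+\mathcal M_t.\]

We estimate the three terms in turn. The variables $\be_0(x)$ are independent, bounded, and centered, so two applications of Burkholder's inequality give $\norm{Q_0(g_0)}_{L^p}\leq C_p\norm{g_0}_{\ell^2}\leq C_p\mu$. Pairing opposite neighbors of $x$ and using \eqref{g_bounds} shows that $|\ell_u[g_u]|\leq CN^{-d}\mathsf g_u$. By (1), the second term has $L^p$-norm at most $C_p\gamma\int_0^t\mathsf g_u\dd u\leq C_p\mu$.

For the martingale, (1) shows that the squared $L^p$-norm of \eqref{jump} is at most $C_p\mathsf e_b(u)$, where $b=\{x,y\}$ and
\[\mathsf e_b(u)=\sum_{z\neq x,y}\big(g_u(x,z)-g_u(y,z)\big)^2+N^{-2}g_u(x,y)^2.\]
By \eqref{g_bounds} and \eqref{g_energy}, we have $\mathsf e_b(u)\leq C\mu^2$ and
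\[\int_0^tN^2\sum_b\mathsf e_b(u)\dd u\leq C\int_0^t\big(\mathcal E_2(g_u)+N^{-d}\mathsf g_u^2\big)\dd u\leq C\mu^2.\]
Minkowski's inequality now bounds the first term in \eqref{rosenthal} by $C_p\mu^p$. The second term is at most $C_p\int_0^tN^2\sum_b\mathsf e_b^{p/2}\dd u\leq C_p\mu^p$, which completes the proof.
\end{proof}

\subsection{The definition of the SPDE}

\begin{definition}\label{def_spde} Let $\rho^{\mathrm{in}}=\rho_0+\Pi_K(\pi_0-\E\pi_0)$ if this function takes values in $[\frac\delta2,1-\frac\delta2]$, and let $\rho^{\mathrm{in}}=\rho_0$ otherwise. Let $\xi$ be a space-time white noise that is independent of $\eta_0$. The \emph{solution of \eqref{intro_spde}} is the It\^o solution with initial data $\rho^{\mathrm{in}}$, where the argument of $m_j$ is truncated to $[\frac\delta2,1-\frac\delta2]$ and
\[\kappa_j=0\;\;\textrm{if } d\leq2,\qquad\kappa_j=N^{-2}\sum_{i=1}^3g_{ij}\big((\partial_i\rho)^2\wedge N\big)\;\;\textrm{if } d=3,\qquad\kappa_j=\kappa_j^*\;\;\textrm{if } d\geq4.\]
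\end{definition}

The difference $\rho-\br^N$ takes values in the range of $\Pi_K$. It solves a finite-dimensional SDE with Lipschitz coefficients, so the solution exists and is unique. By Proposition~\ref{prop_corr}(1), the second alternative in the definition of $\rho^{\mathrm{in}}$ is a negligible event. The next lemma explains the choice of $\kappa$ in dimension three.

\begin{lem}\label{lem_local} If $d=3$, then $g_{ij}\leq C$ and, for $t\in(0,T]$,
\[\Big\|\kappa_j^*(\cdot,t)-N^{-2}\sum_ig_{ij}(\partial_i\br_t^N)^2\Big\|_{L^\infty}\leq CN^{-3}\log^3N+C\min\big(N^{-2},N^{-3}t^{-1/2}\big).\]
\end{lem}

\begin{proof} The first claim follows from Lemma~\ref{lem_nash}. Each stirring particle is a simple random walk. Outside a negligible event, its displacement at time $u$ is at most $(\sqrt u+N^{-1})\log^2N$. Replacing $\partial_i^N\br^N_{t-u}(b_u)$ by $\partial_i\br^N_t(x)$ in \eqref{def_kappa} therefore costs at most
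\[C\log^2N\int_0^T\mathsf p(u)(\sqrt u+N^{-1})\dd u\leq CN^{-3}\log^3N.\]
Replacing the upper limit $t$ by $1$ costs at most $C|\int_t^1\mathsf p|$, which completes the proof.
\end{proof}

\section{The strong approximation of martingales}\label{sec_kmt}

In this section we couple a martingale with small jumps to a Brownian motion. The density of its bracket is not assumed to be close to the identity. Only the time integral of the difference has to be small. Matrices are measured in the operator norm.

\begin{thm}\label{thm_kmt} Let $T>0$, let $\Gamma\geq D\geq1$, and let $a>0$ be sufficiently small depending on $T$. Let $B$ be an $\R^D$-valued c\`adl\`ag martingale on $[0,T]$ with $B_0=0$, with bracket $\dd\langle B\rangle_t=(I+r_t)\dd t$, and with jump compensator $\nu_t(\mathrm dz)\dd t$. Assume that almost surely, for every $t'\leq t$,
\[|B_t-B_{t-}|\leq a,\qquad\tr(I+r_t)\leq\Gamma,\qquad\Big|\int_{t'}^tr_u\dd u\Big|\leq a\sqrt{t-t'}.\]
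Then $B$ can be coupled to a standard Brownian motion $W$ so that, for every $p\in[2,\infty)$,
\[\Big\|\sup_{t\leq T}|B_t-W_t|\Big\|_{L^p}\leq C_{p,T}\,\Gamma\,a^{1-2/p}\log(1/a).\]
\end{thm}

\begin{proof} Let $\alpha=C_1a$, for an absolute constant $C_1\geq1$ chosen below. Let $\GG\subset(0,T]$ be an equally spaced grid that contains $T$ and has mesh in $[\alpha^2/2,\alpha^2]$. We regard paths restricted to $\GG$ as vectors in $\R^D\otimes\R^\GG$. We set $r_t=0$ for $t<0$ and $R_t=\int_0^tr_u\dd u$. Identities in $t$ are understood for almost every $t\notin\GG$.

\textbf{The ramps}. Consider the positive definite matrix
\[c_t(\tau,\tau')=(\tau\wedge\tau'-t)_++\alpha^2\one_{\{\tau=\tau'\}},\qquad\tau,\tau'\in\GG,\]
and the norm $|f|_t=(f\cdot c_t^{-1}f)^{1/2}$ on $\R^\GG$. Since $c_t$ dominates each of its two summands, we have $|f|_t^2\leq\alpha^{-2}\sum_\tau f(\tau)^2$. For the same reason, $|f|_t^2\leq\int|f'|^2$ whenever $f$ is the restriction of a smooth function that vanishes on $(-\infty,t]$.

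We call a smooth function $g\colon\R\to\R$ a \emph{ramp} if it vanishes on $(-\infty,1]$ and is constant on $[2,\infty)$. It is a \emph{bump} if this constant is zero. For $u>0$ we write $g_{t,u}(\tau)=g((\tau-t)/u)$. Every ramp satisfies
\begin{equation}\label{ramp}
|g_{t,u}|_t\leq C_g(u+\alpha^2)^{-1/2}.
\end{equation}
For $u\geq\alpha^2$ this follows from the second bound on $|\cdot|_t$. For $u<\alpha^2$ we use in addition the first bound, since $g_{t,u}-g_{t,\alpha^2}$ is supported on at most five grid points. Note that $u\partial_ug_{t,u}$ is the rescaling of the bump $-xg'(x)$.

Fix a ramp $\omega$ that equals one on $[2,\infty)$, and let $\one_t(\tau)=\one_{\{\tau>t\}}$. Then $\omega_{t,u}=\one_t$ for small $u$, and $\omega_{t,u}=0$ for $u\geq T$. In particular, $|\one_t|_t\leq C/\alpha$.

\textbf{The interpolation}. Let $X_t=(B_{t\wedge\tau})_{\tau\in\GG}$. We define
\[\cC_t=I\otimes c_t-\cD_t,\qquad\textrm{where}\qquad\cD_t=\int_0^\infty r_{t-u}\otimes\omega_{t,u}\omega_{t,u}^{\top}\dd u.\]
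The effect of $\cD_t$ is that an error made in the bracket at time $t-u$ is compensated near time $t+u$. An integration by parts gives
\[\cD_t=-\int_0^\infty(R_t-R_{t-u})\otimes\partial_u\big(\omega_{t,u}\omega_{t,u}^\top\big)\dd u.\]
By \eqref{ramp} and the hypothesis on $R$, it follows that, as quadratic forms,
\[\pm\cD_t\leq C\Big(\int_0^\infty\frac{a\sqrt u}{u(u+\alpha^2)}\dd u\Big)I\otimes c_t\leq\frac{Ca}{\alpha}\,I\otimes c_t.\]
We choose $C_1$ so that $\cC_t\geq\frac12I\otimes c_t$. For an independent standard Gaussian vector $Z$, let
\[Y_t=X_t+\cC_t^{1/2}Z.\]
Since $\cD_0=\cD_T=0$, the vector $Y_0$ has the law of $W|_\GG+\alpha Z$, while $Y_T=B|_\GG+\alpha Z$.

\textbf{The evolution of the law}. The process $\cC$ is adapted and Lipschitz in time. We have
\[\frac{\mathrm d}{\mathrm dt}\langle X\rangle_t=(I+r_t)\otimes\one_t\one_t^\top\qquad\textrm{and}\qquad\dot c_t=-\one_t\one_t^\top.\]
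Moreover, $(\partial_t+\partial_u)\omega_{t,u}=u^{-1}\chi_{t,u}$ for the bump $\chi(x)=-(1+x)\omega'(x)$. Differentiating $\cD_t$ after the substitution $t'=t-u$ gives $\dot\cD_t=r_t\otimes\one_t\one_t^\top+\mathcal R_t$, where
\[\mathcal R_t=\int_0^\infty u^{-1}r_{t-u}\otimes\big(\chi_{t,u}\omega_{t,u}^\top+\omega_{t,u}\chi_{t,u}^\top\big)\dd u.\]
The terms containing the instantaneous value $r_t$ cancel, and we are left with
\begin{equation}\label{cancel}
\frac{\mathrm d}{\mathrm dt}\big(\langle X\rangle_t+\cC_t\big)=-\mathcal R_t.
\end{equation}
After another integration by parts in $u$, the matrix $\mathcal R_t$ is the sum of two terms of the form
\begin{equation}\label{flux}
\int_0^\infty u^{-2}(R_t-R_{t-u})\otimes h_{t,u}\,g_{t,u}^\top\dd u,\qquad\textrm{with $h$ a bump and $g$ a ramp,}
\end{equation}
and of their transposes.

For $f\in C_c^\infty(\R^D\otimes\R^\GG)$ let $F(x,\cC)=\E f(x+\cC^{1/2}Z)$, so that $\partial_\cC F=\frac12\nabla^2F$. It\^o's formula, \eqref{cancel}, and Taylor's formula for the jumps prove that, with $\zeta=z\otimes\one_t$,
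\begin{equation}\label{evolution}
\frac{\mathrm d}{\mathrm dt}\E f(Y_t)=\E\Big[-\tfrac12\nabla^2F(X_t,\cC_t):\mathcal R_t+\iint_0^1\tfrac{(1-\lambda)^2}2\nabla^3F(X_t+\lambda\zeta,\cC_t)[\zeta,\zeta,\zeta]\dd\lambda\,\nu_t(\mathrm dz)\Big].
\end{equation}

\textbf{The velocity}. We will write the righthand side of \eqref{evolution} as $\E[\nabla f(Y_t)\cdot U_t]$, for a random vector $U_t$ that does not depend on $f$. Let $(\cdot,\cdot)_*$ be the inner product defined by $\cC_t^{-1}$, and let $\mathcal I(y)=(y,Y_t-X_t)_*$. Conditionally on the martingale, $\mathcal I(y)$ is a centered Gaussian with variance $|y|_*^2$. We also have $|z\otimes g|_*\leq\sqrt2|z||g|_t$.

For the first term, Gaussian integration by parts gives
\[\nabla^2F(X_t,\cC_t)[y,y']=\E_Z\big[(\nabla f(Y_t)\cdot y)\,\mathcal I(y')\big].\]
We apply this to \eqref{flux}, with the bump in $y$ and the ramp in $y'$. The resulting contribution to $U_t$ is a constant multiple of
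\[\int_0^\infty u^{-2}\Big((R_t-R_{t-u})\big(\mathcal I(e_k\otimes g_{t,u})\big)_{k\leq D}\Big)\otimes h_{t,u}\dd u.\]
By \eqref{ramp}, its coordinate at $\tau\in\GG$ has $L^p$-norm at most
\begin{equation}\label{vel2}
C_p\sqrt D\,a\int_0^Tu^{-3/2}(u+\alpha^2)^{-1/2}\one_{\{u\leq\tau-t\leq2u\}}\dd u.
\end{equation}

For the second term we use the identity $\one_t^{\otimes3}=-\int_0^\infty\partial_u(\omega_{t,u}^{\otimes3})\dd u$. Since $\nabla^3F$ is symmetric,
\[\nabla^3F[\zeta,\zeta,\zeta]=-3\int_0^\infty\nabla^3F\big[z\otimes\partial_u\omega_{t,u},\;y_u,\;y_u\big]\dd u,\qquad\textrm{where }y_u=z\otimes\omega_{t,u}.\]
Two Gaussian integrations by parts and the Cameron--Martin formula give
\[\nabla^3F(X_t+\lambda\zeta,\cC_t)[y,y_u,y_u]=\E_Z\Big[(\nabla f(Y_t)\cdot y)\Big(\big(\mathcal I(y_u)-\lambda(y_u,\zeta)_*\big)^2-|y_u|_*^2\Big)e^{\lambda\mathcal I(\zeta)-\frac{\lambda^2}2|\zeta|_*^2}\Big].\]
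Because $|\zeta|_*\leq Ca/\alpha\leq C$, the weight that multiplies $\nabla f(Y_t)\cdot y$ has conditional $L^p$-norm at most $C_p|y_u|_*^2\leq C_p|z|^2(u+\alpha^2)^{-1}$. Since $\int|z|^3\nu_t(\mathrm dz)\leq a\Gamma$, the contribution to $U_t(\tau)$ has $L^p$-norm at most
\begin{equation}\label{vel3}
C_p\,\Gamma a\int_0^Tu^{-1}(u+\alpha^2)^{-1}\one_{\{u\leq\tau-t\leq2u\}}\dd u.
\end{equation}

For fixed $\tau$ and $u$, the indicators in \eqref{vel2} and \eqref{vel3} restrict $t$ to an interval of length $u$. Integrating first in $t$ and then in $u$ therefore proves that
\begin{equation}\label{vel}
\max_{\tau\in\GG}\int_0^T\norm{U_t(\tau)}_{L^p}\dd t\leq C_{p,T}\,\Gamma a\log(1/a).
\end{equation}

\textbf{The coupling}. The laws of $Y_t$ form a narrowly continuous solution of the continuity equation with velocity $\mathsf u_t(y)=\E[U_t\,|\,Y_t=y]$. The bounds \eqref{vel2} and \eqref{vel3} are in $L^{3/2}(\mathrm dt)$, so that $\int_0^T\E|\mathsf u_t(Y_t)|^{3/2}\dd t<\infty$. Under this condition, the superposition principle \cite[Theorem~8.2.1]{AGS} provides a random absolutely continuous curve $\tilde Y$ that solves $\frac{\mathrm d}{\mathrm dt}\tilde Y_t=\mathsf u_t(\tilde Y_t)$ and has the law of $Y_t$ at every time $t$. By Jensen's inequality, $\norm{\tilde Y_T(\tau)-\tilde Y_0(\tau)}_{L^p}$ is bounded by the righthand side of \eqref{vel}.

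We glue the pair $(W,Y_0)$ to $\tilde Y_0$ and the pair $(B,Y_T)$ to $\tilde Y_T$. Since $\norm{\alpha Z(\tau)}_{L^p}\leq C_p\sqrt D\,a$, this gives a coupling for which
\[\max_{\tau\in\GG}\norm{B_\tau-W_\tau}_{L^p}\leq C_{p,T}\,\Gamma a\log(1/a).\]
By \eqref{rosenthal}, the oscillations of $B$ and $W$ over one grid interval have $L^p$-norm at most $C_p\sqrt\Gamma\,a$. Summing the $p$-th powers over the at most $C_Ta^{-2}$ grid points completes the proof.
\end{proof}

\section{The pathwise approximation}\label{sec_approx}

We first isolate the properties that the SSEP and the two equations have in common, and show that these properties determine a fluctuation field pathwise. We then verify them for the SSEP and \eqref{intro_spde} in Section~\ref{sec_main}, and for \eqref{intro_dfg} in Section~\ref{sec_dfg}.

\subsection{A second-order invariance principle}

Let $L=K/6$. Let $E$ be the space of real, mean-zero trigonometric polynomials with frequencies $|k|\leq3L$. We use the orthonormal Fourier basis of $E$, ordered by increasing $|k|$. For $\phi,\psi\in E$ and a distribution $v$, we define
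\begin{align*}
\Sigma_t(\phi,\psi)&=\sum_{j=1}^d\int_{\TT^d}\big(m_j(\br_t^N)+\kappa_j^*(\cdot,t)\big)\,\partial_j^N\phi\,\partial_j^N\psi,\\
S_t[v](\phi,\psi)&=\big(v,\;2(1-2\Pi_L\br_t)\nabla\phi\cdot\nabla\psi\big).
\end{align*}
If $\phi$ and $\psi$ have frequencies $|k|\leq L$, then $S_t[v](\phi,\psi)$ depends only on $\Pi_{3L}v$.

\begin{definition}\label{def_consistent} Let $a\in[a_N,N^{-1}]$. Let $v$ be a c\`adl\`ag, distribution-valued process with constant mass $(v_t,1)$, which is adapted to a filtration with $\F_0=\sigma(\eta_0)$. We say that $v$ is \emph{$a$-consistent} if it satisfies the following three properties, uniformly over times $t'\leq t\leq T$ and basis vectors $\phi,\psi$ of $E$.
\begin{enumerate}
\item \emph{The initial data}: $\Pi_{3L}v_0\prec1$, and $\Pi_{3L}v_0=\gamma^{-1}\Pi_{3L}(\pi_0-\E\pi_0)$ outside a negligible event.
\item \emph{The equation}:
\[\dd(v_t,\phi)=(v_t,\Delta_N\phi)\dd t+\mathsf b_t(\phi)\dd t+\dd M_t(\phi),\]
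where $\mathsf b_t(\phi)\prec a$. Here $M$ is a martingale with $M_0=0$ whose jumps are bounded by $K^Ca$, whose jump compensator is absolutely continuous in time, and whose bracket has a density bounded by $K^C$.
\item \emph{The bracket}:
\[\frac{\mathrm d}{\mathrm dt}\langle M(\phi),M(\psi)\rangle_t=\big(\Sigma_t+\gamma S_t[v_t]+r_t\big)(\phi,\psi),\]
where
\[S_t[v_t]\prec1,\qquad r_t\prec\gamma+a,\qquad\int_{t'}^tr_u\dd u\prec a\sqrt{t-t'}.\]
\end{enumerate}
\end{definition}

\begin{thm}\label{thm_inv} Under Assumption~\ref{assume}, let $a\in[a_N,N^{-1}]$, and let $v$ and $v'$ be $a$-consistent. Then they can be coupled, with the same $\eta_0$, so that
\[\sup_{t\leq T}\norm{\Pi_L(v_t-v'_t)}_{L^2(\TT^d)}\prec a.\]
\end{thm}

\begin{proof} Let $V=\Pi_{3L}v$. We will construct a deterministic map $\Xi$ that does not depend on $v$. We will then couple $v$ to a standard Brownian motion $W$ on $E$, independent of $\eta_0$, so that
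\begin{equation}\label{goal}
\sup_{t\leq T}|\Pi_LV_t-\Xi(V_0,W)_t|\prec a.
\end{equation}
The theorem follows by gluing the couplings for $v$ and $v'$ along $(\eta_0,W)$. The two values of $V_0$ agree outside a negligible event, and the contribution of that event is negligible because $\sup_t|V_t|\prec1$.

We will use that $a\geq\gamma^2$, together with two consequences of \eqref{rosenthal}. Suppose that a martingale $\mathcal M$ has jumps bounded by $K^Ca$ and bracket density bounded by $K^C$, and that $h$ is predictable with $h_t\prec y$. Then
\begin{equation}\label{rules}
\sup_{t\leq T}\Big|\int_0^th\dd\mathcal M\Big|\prec y\qquad\textrm{and}\qquad\sup_{u\in[t',t]}|\mathcal M_u-\mathcal M_{t'}|\prec\sqrt{t-t'}+a.
\end{equation}

\textbf{The normalized noise}. For a symmetric matrix $S$, let $\operatorname{low}(S)$ be the lower triangular matrix that satisfies $\operatorname{low}(S)+\operatorname{low}(S)^\top=S$. By \eqref{kappa_bounds}, we have $\Sigma_t\geq cI$ and $|\Sigma_t|+|\dot\Sigma_t|\leq K^C$. Let $A_t$ be the lower triangular Cholesky factor of $\Sigma_t$. Since $\dot A=A\operatorname{low}(A^{-1}\dot\Sigma A^{-\top})$, the matrices $A$, $A^{-1}$, and $\dot A$ are bounded by $K^C$. We define
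\[H_t=\operatorname{low}\big(A_t^{-1}S_t[v_{t-}]A_t^{-\top}\big),\qquad\hat H_t=H_t\one_{\{\gamma|H_t|\leq1\}},\qquad B_t=\int_0^t(I-\gamma\hat H)A^{-1}\dd M.\]
Then $H_t\prec1$, and $H_t-\hat H_t$ is negligible. The martingale $B$ has jumps bounded by $K^Ca$ and bracket density bounded by $K^C$. The terms of order $\gamma$ in this density cancel:
\[\frac{\mathrm d}{\mathrm dt}\langle B\rangle=(I-\gamma\hat H)\big(I+\gamma H+\gamma H^\top+A^{-1}rA^{-\top}\big)(I-\gamma\hat H)^\top=I+A^{-1}rA^{-\top}+r',\]
where $r'_t\prec\gamma^2+\gamma(\gamma+a)\prec a$. Integrating $A^{-1}rA^{-\top}$ by parts in time, we obtain
\begin{equation}\label{B_bracket}
\langle B\rangle_t-\langle B\rangle_{t'}-(t-t')I\prec a\sqrt{t-t'}.
\end{equation}

\textbf{The Brownian motion}. We apply \eqref{B_bracket} to all pairs of points in a time grid of mesh $a^2$, and we use the bound on the density for shorter intervals. It follows that, outside a negligible event, the lefthand side of \eqref{B_bracket} is bounded by $K^Ca\sqrt{t-t'}$ for all $t'\leq t$ simultaneously.

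We stop $B$ at the first time that this bound fails, and continue it with an independent Brownian motion. Conditionally on each of the finitely many values of $\eta_0$, the resulting martingale satisfies the hypotheses of Theorem~\ref{thm_kmt}, with $\Gamma=K^C$ and with $K^Ca$ in place of $a$. For large $p$ we have $a^{-2/p}\log(1/a)\leq K$. We therefore obtain a Brownian motion $W$, independent of $\eta_0$, such that
\begin{equation}\label{BW}
\sup_{t\leq T}|B_t-W_t|\prec a.
\end{equation}

\textbf{The expansion}. For a c\`adl\`ag path $Y$ with $Y_0=0$, let
\[\mathcal U[Y]_t=e^{t\Delta_N}V_0+Y_t+\int_0^t\Delta_Ne^{(t-u)\Delta_N}Y_u\dd u,\qquad\mathcal A[Y]_t=A_tY_t-\int_0^t\dot A_uY_u\dd u.\]
Both maps are Lipschitz in the supremum norm, with constant $K^C$. We have $\mathcal A[B]=\int A\dd B$ and $V=\mathcal U[M+\int\mathsf b]$. The definition of $B$ gives the exact identity
\begin{equation}\label{MB}
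\dd M=A\dd B+\gamma A\hat H\dd B+\gamma^2A\hat H^2A^{-1}\dd M.
\end{equation}
By \eqref{rules}, the process $U^B=\mathcal U[\mathcal A[B]]$ therefore satisfies
\begin{equation}\label{U_bounds}
\sup_t|U^B_t|\prec1,\qquad\sup_t|V_t-U^B_t|\prec\gamma+a,\qquad U^B_t-U^B_{t'}\prec\sqrt{t-t'}+a.
\end{equation}

We now use the triangular structure. Since $A$ and $H$ are lower triangular, the matrix $\Pi_LA_tH_t$ depends only on the block of $S_t[v_{t-}]$ that is indexed by the frequencies $|k|\leq L$. This block depends only on $V_{t-}$. Hence
\[\Pi_LA_tH_t=\mathsf H_t[V_{t-}]\]
for a deterministic linear map $\mathsf H_t$ with $|\mathsf H_t|+|\dot{\mathsf H}_t|\leq K^C$.

Let $(t_k)$ be an equally spaced partition of $[0,T]$ with mesh in $[a/2,a]$. For a path $Y$, let $U^Y=\mathcal U[\mathcal A[Y]]$, and define
\[\mathcal J[Y]_t=\sum_k\mathsf H_{t_k}[U^Y_{t_k}]\big(Y_{t_{k+1}\wedge t}-Y_{t_k\wedge t}\big),\qquad\Xi(V_0,Y)=\Pi_L\,\mathcal U\big[\mathcal A[Y]+\gamma\mathcal J[Y]\big].\]
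By \eqref{U_bounds} and $\gamma\leq\sqrt a$, we have $\mathsf H_t[V_{t-}]-\mathsf H_{t_k}[U^B_{t_k}]\prec\sqrt a$ for $t\in(t_k,t_{k+1}]$. It then follows from \eqref{rules} and \eqref{MB} that
\begin{equation}\label{VXi}
\sup_t|\Pi_LV_t-\Xi(V_0,B)_t|\prec\gamma\sqrt a+\gamma^2+a\prec a.
\end{equation}

\textbf{The iterated integral}. It remains to replace $B$ by $W$. Summation by parts gives the deterministic bound
\begin{align*}
\sup_t|\mathcal J[B]_t-\mathcal J[W]_t|\leq K^C\sup_t|B_t-W_t|\Big(&\sup_t|U^B_t|+\sum_k|U^B_{t_{k+1}}-U^B_{t_k}|\\
&+\sum_k\sup_{t\in[t_k,t_{k+1}]}|W_t-W_{t_k}|\Big).
\end{align*}
Each sum has at most $C/a$ terms, and each term is $\prec\sqrt a$. By \eqref{BW}, the righthand side is $\prec\sqrt a$. Therefore
\[\sup_t|\Xi(V_0,B)_t-\Xi(V_0,W)_t|\prec a+\gamma\sqrt a\prec a.\]
Together with \eqref{VXi}, this proves \eqref{goal} and completes the proof.
\end{proof}

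\subsection{The approximation by the corrected SPDE}\label{sec_main}

\begin{prop}\label{prop_ssep} Under Assumption~\ref{assume}, the process $v=\gamma^{-1}(\pi-\E\pi)$ is $a$-consistent for every $a\in[a_N,N^{-1}]$.
\end{prop}

\begin{proof} Proposition~\ref{prop_corr}(1) gives $(v_t,f)\prec\norm{f}_{L^\infty}$ for every deterministic, continuous $f$. This proves the condition on the initial data, and that $S_t[v_t]\prec1$. The equation holds with $\mathsf b=0$. The jumps of $M(\phi)$ are at most $N^{-d/2-1}\norm{\nabla\phi}_{L^\infty}$, and, for $\Psi_j=\partial_j^N\phi\,\partial_j^N\psi$,
\begin{equation}\label{ssep_bracket}
\frac{\mathrm d}{\mathrm dt}\langle M(\phi),M(\psi)\rangle=N^{-d}\sum_b\Psi(b)\big(\eta(b^+)-\eta(b^-)\big)^2.
\end{equation}
Since $\eta^2=\eta$, for a bond in direction $j$ we have
\begin{align*}
\big(\eta(b^+)-\eta(b^-)\big)^2&=\big(m_j(\br^N)+\kappa_j^*\big)(b)+\sum_\pm\big(1-2\br^N(b^\mp)\big)\be(b^\pm)\\
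&\quad-2\big(\be(b^-)\be(b^+)+\tfrac12\kappa_j^*(b)\big).
\end{align*}

We insert the three terms into \eqref{ssep_bracket}. The first gives a Riemann sum for $\Sigma_t(\phi,\psi)$. Its error is negligible, because $m_j(\br^N)+\kappa_j^*$ is bounded in every $C^m$ and $\Psi$ has frequencies at most $K$. The second gives $\gamma(v_t,f)$, for a function $f$ that is within $K^CN^{-1}$ of $2(1-2\Pi_L\br_t)\nabla\phi\cdot\nabla\psi$ in $L^\infty$. It therefore equals $\gamma S_t[v_t](\phi,\psi)$ up to an error $\prec\gamma N^{-1}\leq a_N$. The third gives $-2q_t(\Psi)$. By Lemma~\ref{lem_nash}, we have $\gamma\sqrt{G_N}\leq Ca_N\sqrt{\log N}$ in every dimension. The required bounds on $r$ now follow from Proposition~\ref{prop_corr}(3), which completes the proof.
\end{proof}

\begin{thm}\label{thm_main} Under Assumption~\ref{assume}, let $s\geq\frac d2+\frac{d+2}\theta$, and let $\rho$ be the solution of \eqref{intro_spde} in the sense of Definition~\ref{def_spde}. Then $\eta$ and $\rho$ can be coupled, with the same $\eta_0$, so that for every $p\in[1,\infty)$,
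\[\Big\|\sup_{t\leq T}\norm{\pi_t-\rho_t}_{H^{-s}(\TT^d)}\Big\|_{L^p(\Omega)}\leq C_pN^{C_0\theta}\max\big(N^{-d-1},N^{-3d/2}\big),\]
where $C_0$ depends only on $d$.
\end{thm}

\begin{proof} We first show that $v'=\gamma^{-1}(\rho-\br^N)$ is $a_N$-consistent. It takes values in the range of $\Pi_K$. For test functions in that range, it satisfies the equation with $\mathsf b=0$ and with a continuous martingale whose bracket has the density
\[\sum_j\int_{\TT^d}\big(m_j(\rho)+\kappa_j\big)\,\partial_j^N\phi\,\partial_j^N\psi.\]
The coefficient is bounded because of the truncations. Hence $\sup_t\norm{v'_t}_{C^1}\prec1$, and the truncations act only on a negligible event. Outside that event,
\[m_j(\rho)=m_j(\br^N)+\gamma\sum_\pm\big(1-2(\br^N)^{\mp j}\big)(v')^{\pm j}-2\gamma^2(v')^{+j}(v')^{-j}.\]
As in Proposition~\ref{prop_ssep}, the linear term gives $\gamma S_t[v'_t]$ up to an error $\prec\gamma N^{-1}$. The quadratic term is $\prec\gamma^2$. Both errors are $\prec a_N$.

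It remains to estimate $\kappa_j-\kappa_j^*$, which vanishes if $d\geq4$. If $d\leq2$, it is at most $CG_N\leq Ca_N\log N$. If $d=3$, Lemma~\ref{lem_local} gives
\[\norm{\kappa_j-\kappa_j^*}_{L^\infty}\prec N^{-2}\gamma+N^{-3}+\min\big(N^{-2},N^{-3}t^{-1/2}\big).\]
The righthand side is at most $C\gamma$, and its integral over $[t',t]$ is at most $CN^{-3}\sqrt{t-t'}$. This proves that $v'$ is $a_N$-consistent.

Theorem~\ref{thm_inv} and Proposition~\ref{prop_ssep} now provide a coupling for which
\[\sup_t\norm{\Pi_L\big((\pi_t-\E\pi_t)-(\rho_t-\br_t^N)\big)}_{L^2}\prec\gamma a_N.\]
The function $\Pi_L(\E\pi_t-\br^N_t)$ is negligible, since its Fourier coefficients are errors of Riemann sums of the type considered above. Finally, the Fourier coefficients of $\pi_t$ are bounded by one, and $\sup_t\norm{\rho_t}_{L^2}\prec1$. Therefore
\[\sup_t\norm{(1-\Pi_L)(\pi_t-\rho_t)}_{H^{-s}}\prec L^{\frac d2-s}\leq CN^{-d-2},\]
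which completes the proof.
\end{proof}

\subsection{The approximation by the SPDE with singular coefficients}\label{sec_dfg}

We now consider \eqref{intro_dfg} with initial data $\rho^{\mathrm{in}}$. Up to the normalization of constants, this is the equation of \cite{DFG} with noise intensity $2N^{-d}$. We use the following results from that work, conditionally on $\eta_0$. They are Theorems~2.6 and~2.15, Proposition~3.4, and Theorem~3.9 as it is applied in the proof of Theorem~3.10.

For initial data with values in $[\frac\delta2,1-\frac\delta2]$, equation \eqref{intro_dfg} has a unique stochastic kinetic solution. There is a function $\sigma\in C_c^2((0,1))$, equal to $\sqrt{2z(1-z)}$ for $z\in[\frac\delta4,1-\frac\delta4]$, such that the equation with noise coefficient $\sigma$ has a unique $[0,1]$-valued weak solution $\tilde\rho\in L^2(\Omega\times[0,T];H^1(\TT^d))$, which is continuous in $L^2(\TT^d)$. For some $c>0$, the two solutions agree outside an event of probability at most $C(N^{-d}K^{d+2})^c$.

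Let $n_K=\#\{k\in\Z^d\colon|k|\leq K\}$, and let $\Theta'=(\sigma')^2$. The It\^o form of the regularized equation is
\[\partial_t\tilde\rho=\Delta\tilde\rho-\gamma\nabla\cdot\big(\sigma(\tilde\rho)\Pi_K\xi\big)+\tfrac12\gamma^2n_K\Delta\Theta(\tilde\rho).\]
The bias is the solution of
\begin{equation}\label{def_beta}
\partial_t\beta=\Delta\beta+\frac{n_K}{4N^d}\,\nabla\cdot\Big(\frac{(1-2\br)^2}{\br(1-\br)}\nabla\br\Big)\quad\textrm{with}\quad\beta_0=0.
\end{equation}
Its source term is $\frac12\gamma^2n_K\Delta\Theta(\br)$, and $\norm{\beta_t}_{C^m}\leq C_m\gamma^2K^d$.

\begin{thm}\label{thm_dfg} Under Assumption~\ref{assume}, let $s\geq\frac d2+\frac{d+2}\theta$, and let $\rho$ be the stochastic kinetic solution of \eqref{intro_dfg} with initial data $\rho^{\mathrm{in}}$. Then $\eta$ and $\rho$ can be coupled, with the same $\eta_0$, so that for some $c>0$ and some $C_0$ depending only on $d$,
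\[\P\Big[\sup_{t\leq T}\norm{(\pi_t-\E\pi_t)-(\rho_t-\br_t-\beta_t)}_{H^{-s}(\TT^d)}>N^{C_0\theta-\frac d2-(d\wedge2)}\Big]\leq CN^{-c}.\]
\end{thm}

\begin{proof} By the results recalled above, it suffices to prove the estimate for $\tilde\rho$. Let $w=\tilde\rho-\br$. In It\^o's formula for $\norm{w}_{L^2}^2$, the Stratonovich correction and the quadratic variation together contribute at most $C\gamma^2K^{d+2}(1+\norm{\nabla w}_{L^2}^2)$. Hence, for large $N$,
\[\dd\norm{w}_{L^2}^2+\norm{\nabla w}_{L^2}^2\dd t\leq C\gamma^2K^{d+2}\dd t+\dd\mathcal M,\qquad\textrm{with}\quad\dd\langle\mathcal M\rangle\leq C\gamma^2\norm{\nabla w}_{L^2}^2\dd t.\]
Since $\norm{w_0}_{L^2}\prec\gamma$, a localization, \eqref{rosenthal}, and Young's inequality prove that $\sup_t\norm{w_t}_{L^2}\prec\gamma$.

We claim that $v'=\gamma^{-1}(w-\beta)$ is $a$-consistent for $a=N^{-(d\wedge2)}\geq a_N$. We have $\sup_t\norm{v'_t}_{L^2}\prec1$, and the equation holds with
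\[\mathsf b(\phi)=\big(v',(\Delta-\Delta_N)\phi\big)+\tfrac12\gamma n_K\big(\Theta(\tilde\rho)-\Theta(\br),\Delta\phi\big)\prec N^{-2}+\gamma^2.\]
The martingale is continuous, and its bracket has the density
\begin{equation}\label{dfg_bracket}
\int_{\TT^d}\sigma(\tilde\rho)^2\,\nabla\phi\cdot\nabla\psi-\Big((1-\Pi_K)\big(\sigma(\tilde\rho)\nabla\phi\big),\,(1-\Pi_K)\big(\sigma(\tilde\rho)\nabla\psi\big)\Big).
\end{equation}
The function $\sigma(\br)$ is smooth, and $\phi$ has frequencies at most $K/2$. Therefore $(1-\Pi_K)(\sigma(\br)\nabla\phi)$ is negligible. Since $\norm{\sigma(\tilde\rho)-\sigma(\br)}_{L^2}\prec\gamma$, the second term in \eqref{dfg_bracket} is $\prec\gamma^2$. For the first term we use
\[\sigma(\tilde\rho)^2=2\br(1-\br)+2(1-2\br)(\gamma v'+\beta)+O(w^2).\]
It follows that \eqref{dfg_bracket} equals $(\Sigma_t+\gamma S_t[v'_t])(\phi,\psi)$ up to an error $\prec N^{-2}+G_N+\gamma^2\prec a$. This proves the claim.

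Theorem~\ref{thm_inv}, Proposition~\ref{prop_ssep}, and the estimate of the high frequencies in the proof of Theorem~\ref{thm_main} give a coupling for which
\[\sup_t\norm{(\pi_t-\E\pi_t)-\gamma v'_t}_{H^{-s}}\prec\gamma a.\]
Markov's inequality completes the proof.
\end{proof}

\section{The optimality of the approximation}\label{sec_lower}

In this section we prove the two lower bounds. The first comes from the jumps of the particle system. The second comes from the skewness that is created by the dynamics, and so it persists for a Gaussian model that is started from the exact initial configuration.

\begin{thm}\label{thm_lower} Under Assumption~\ref{assume}, let $s>\frac d2$. Then there exists $c>0$ such that the following hold.
\begin{enumerate}
\item With probability tending to one, for every $\rho\in C([0,T];H^{-s})$,
\[\sup_{t\leq T}\norm{\pi_t-\rho_t}_{H^{-s}}\geq cN^{-d-1}.\]
\item Assume that $\rho_0\not\equiv\frac12$. Let $\mathsf G$ be a c\`adl\`ag $H^{-s}$-valued process on the same probability space as $\eta$. If $\mathsf G$ is Gaussian, or Gaussian conditionally on $\eta_0$, then for all sufficiently large $N$,
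\[\Big\|\sup_{t\leq T}\norm{\pi_t-\mathsf G_t}_{H^{-s}}\Big\|_{L^2(\Omega)}\geq cN^{-d}.\]
\end{enumerate}
\end{thm}

\begin{proof} \textbf{Continuous paths}. With probability tending to one, some particle jumps before time $T$. If the jump is in direction $j$, it changes $(\pi,e^{2\pi ix_j})$ by at least $4N^{-d-1}$ in modulus. The uniform distance from $\pi$ to a continuous path is at least half the size of any jump, which proves (1).

\textbf{The skewness}. Let $v=\gamma^{-1}(\pi-\E\pi)$, and let $M$ be its martingale. Let $\phi(x)=\sin(2\pi x_1)$ and $f_t=2(1-2\br_t)|\nabla\phi|^2$. The function $f_0$ has zeros and does not vanish identically, so it is not constant. Taking $\nabla\psi$ close to $\nabla f_0$ in $L^2$, we find a mean-zero trigonometric polynomial $\psi$ such that
\[J(t',t):=\int_{\TT^d}2\br_{t'}(1-\br_{t'})\,\nabla\psi\cdot\nabla e^{(t-t')\Delta}f_t\]
is positive at $t'=t=0$. By continuity, there is $t_0\in(0,T)$ such that $J>0$ for $0\leq t'\leq t\leq t_0$. We fix nonzero, nonnegative functions $w_1\in C_c^\infty((0,\frac{t_0}2))$ and $w_2\in C_c^\infty((\frac{t_0}2,t_0))$, and we set
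\[F_1=\int_0^Tw_1\dd M(\psi)=-\int_0^T\big(v_t,\dot w_1\psi+w_1\Delta_N\psi\big)\dd t,\qquad F_2=\int_0^Tw_2\dd M(\phi).\]
The vector $F=(F_1,F_2)$ is a linear functional of $v$ whose norm, with respect to $\sup_t\norm{v_t}_{H^{-s}}$, is bounded uniformly in $N$. It satisfies $\E[F\,|\,\eta_0]=0$, and by \eqref{rosenthal} its fourth moment is bounded uniformly in $N$.

The variable $F_1$ is centered and is determined at time $t_0/2$. Proposition~\ref{prop_ssep} and the bound $K^Ca_N=o(\gamma)$ therefore give
\[\E[F_1F_2^2]=\E\Big[F_1\int_0^Tw_2^2\dd\langle M(\phi)\rangle\Big]=\gamma\int_0^Tw_2(t)^2\,\E\big[F_1(v_t,f_t)\big]\dd t+o(\gamma).\]
By Duhamel's formula, $(v_t,f_t)$ is the sum of a function of $\eta_0$ and of the stochastic integral $\int_0^t\dd M_{t'}(e^{(t-t')\Delta_N}f_t)$. The expectation of $(\eta(b^+)-\eta(b^-))^2$ is $m_j(\br^N)+\kappa_j^*$, which converges uniformly to $2\br(1-\br)$. It follows from \eqref{ssep_bracket} that
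\begin{equation}\label{skew}
\lim_{N\to\infty}\gamma^{-1}\E[F_1F_2^2]=\iint w_1(t')w_2(t)^2J(t',t)\dd t'\dd t>0.
\end{equation}

\textbf{Gaussian processes}. Let $\mathsf e$ be the lefthand side of the inequality in (2), which we may assume to be finite. We apply the linear functional that defines $F$ to $\gamma^{-1}(\mathsf G-\E\pi)$. We then subtract the mean if $\mathsf G$ is Gaussian, or the conditional mean given $\eta_0$ if $\mathsf G$ is conditionally Gaussian, and call the result $F'$.

The law of $F'$ is symmetric. The centering is an orthogonal projection that leaves $F$ fixed, so that $\norm{F-F'}_{L^2}\leq C\gamma^{-1}\mathsf e$. By the triangle inequality, the quadratic Wasserstein distance between the laws of $F$ and $-F$ is at most $C\gamma^{-1}\mathsf e$. The polynomial $x_1x_2^2$ is odd, and both laws have bounded fourth moments. The Cauchy--Schwarz inequality therefore gives
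\[|\E[F_1F_2^2]|\leq C\gamma^{-1}\mathsf e.\]
By \eqref{skew}, we conclude that $\mathsf e\geq c\gamma^2=cN^{-d}$, which completes the proof.
\end{proof}

\end{document}
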